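# Low-regularity bounds for KdV by transporting a test function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Killip, Vişan and Zhang that KdV solutions on the line and on the circle are bounded in $H^s$, $-1\le s<1$, uniformly in time. We modify the dual formula for the $H^{-1}$ norm by one denominator. The resulting integral is exactly conserved when the test function solves a linear transport equation. Apart from this identity, the proof uses only Plancherel's theorem and the embedding $H^1\subset L^\infty$. The constants are independent of $s$.

## 1. Introduction

Let $\mathcal S$ denote the real Schwartz functions on $\mathbb R$, or the real smooth functions on $\mathbb R/\mathbb Z$. A *Schwartz solution* is a smooth curve $t\mapsto q(t)\in\mathcal S$ satisfying

$$q_t=-q'''+6qq'. \tag{KdV}$$

**Theorem 1.** *There is an absolute constant $C$ such that, for all $-1\le s\le 1$, all Schwartz solutions on $\mathbb R$ or $\mathbb R/\mathbb Z$, and all $t$,*

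$$C^{-1}\|q(0)\|_{H^s}\bigl(1+\|q(0)\|_{H^s}\bigr)^{-2/3}\le \|q(t)\|_{H^s}\le C\|q(0)\|_{H^s}\bigl(1+\|q(0)\|_{H^s}^2\bigr).$$

For fixed $-1\le s<1$ this is the main theorem of Killip, Vişan and Zhang [KVZ, Theorem 1.1]. The cases $s=0$ and $s=1$ are classical.

### Previous proofs

On the circle, bounds of this type come from the Birkhoff coordinates of Kappeler, Möhr and Topalov [KMT]. On the line, the case $s=-1$ is due to Rybkin [R], using a perturbation determinant, and to Buckmaster and Koch [BK], using the Miura map. Koch and Tataru [KT] treated all $s\ge-1$ on the line through the transmission coefficient.

The simplest proof of the full statement known to me is that of [KVZ]. It expands a renormalized determinant as a series of traces, estimates the terms in Hilbert–Schmidt norm, and proves conservation by cancellation between consecutive terms. For positive $s$ it also uses differences of determinants and a dyadic decomposition. The range $\frac34\le s<1$ needs a second pass, based on a Besov bound from the first.

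Two later works give other direct routes to the $H^{-1}$ conservation law. Killip and Vişan [KV] use the diagonal Green's function of $-\partial_x^2+q$. Klaus, Koch and Liu [KKL] use the $L^2$ norm of the Gardner variable, obtained by solving the Riccati equation $w'+2\tau w+w^2=q$.

### What is new

Each of these approaches first constructs a nonlinear, nonlocal function of $q$, and must then control that function along the flow. The proof below removes this step. It uses the explicit integral

$$F(q,u)=\int\Bigl(2qu-\frac{(u')^2+k^2u^2}{1-2u}\Bigr)dx, \tag{1}$$

where $k\ge 2$ is a parameter and $u$ is a test function. Without the denominator, the supremum over $u$ would be the square of an $H^{-1}$ norm of $q$. With it, every test function $u<\frac12$ can be transported along characteristics so that $F$ stays constant. We therefore never need a maximizer. It is enough to transport $u=(k^2-\partial_x^2)^{-1}q$.

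There is no spectral theory, operator series, fixed-point argument or Riccati equation. The same identity handles all of $0<s<1$ in one step, with no frequency decomposition. The calculations on the line and on the circle are identical.

Sections 2 and 3 contain the whole proof and use no cited result. Section 4 is a supplement that also derives the Besov version [KVZ, Theorem 1.2]. The results of [KVZ] on NLS and mKdV are not addressed.

### Sources of the ideas

The transport equation (5) below is the one satisfied by the diagonal Green's function; see [KV, Proposition 3.1]. Here it is used with arbitrary positive data. The expression $\int q\rho+(\rho')^2/4\rho$ is the energy on a Virasoro coadjoint orbit [BFP, §4], and KdV moves along such orbits [OK]. Lemma 2 is an elementary form of this fact. Integration in $k$ follows [KVZ, KT]. The treatment of $s>0$ is in the spirit of the nonlinear interpolation of Tartar and of Bona and Scott [BS]. To my knowledge, deriving the Sobolev bounds from (1) by transporting a test function is new.

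## 2. Two lemmas

Write $\|\cdot\|$ for the $L^2$ norm. The Fourier transform is unitary, and on the circle $d\xi$ denotes counting measure on $2\pi\mathbb Z$. Thus $\|q\|_{H^s}^2=\int(1+\xi^2)^s|\hat q|^2d\xi$. For $k>0$ put $R_k=(k^2-\partial_x^2)^{-1}$ and

$$\|u\|_k^2=\|u'\|^2+k^2\|u\|^2,\qquad a_k(q)^2=\int\frac{|\hat q|^2\,d\xi}{k^2+\xi^2},\qquad b_k(q)^2=\int\frac{\xi^2|\hat q|^2\,d\xi}{k^2+\xi^2}.$$

By Plancherel and Cauchy–Schwarz,

$$\int qu\le a_k(q)\|u\|_k,\qquad \int q\,R_kq=\|R_kq\|_k^2=a_k(q)^2. \tag{2}$$

Minimizing $|\hat q-\hat p|^2+k^{-2}\xi^2|\hat p|^2$ at each frequency gives

$$b_k(q)^2\le\|q-p\|^2+k^{-2}\|p'\|^2,\quad\text{with equality for } p=k^2R_kq. \tag{3}$$

Finally, the total variation of $u^2$ is at least twice its oscillation, and $\inf u^2\le\|u\|^2$. Hence

$$\|u\|_{L^\infty}^2\le\|u\|^2+\|u\|\,\|u'\|\le k^{-1}\|u\|_k^2\qquad\text{for } k\ge2. \tag{4}$$

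Call $u\in\mathcal S$ *admissible* if $u<\frac12$ everywhere.

**Lemma 2 (transport).** *Let $q$ be a Schwartz solution, $t_0$ a time, and $u_0$ admissible. Then there are admissible functions $u(t)$, with $u(t_0)=u_0$, such that $F(q(t),u(t))$ is independent of $t$.*

*Proof.* Put $v=2q-k^2$. We define $u$ by requiring that $\rho=1-2u$ solve

$$\rho_t=v\rho'-v'\rho,\qquad \rho(t_0)=1-2u_0. \tag{5}$$

Explicitly, let $Y(\tau)$ solve $\dot Y=-v(\tau,Y)$ with $Y(t)=x$. Then

$$\rho(t,x)=\bigl(1-2u_0(Y(t_0))\bigr)\exp\Bigl(-2\int_{t_0}^t q'(\tau,Y(\tau))\,d\tau\Bigr)>0.$$

On bounded time intervals $v$ and all its derivatives are bounded, so the same is true of $Y-x$. On the circle, $Y-x$ is also periodic in $x$. Hence $u(t)$ is a smooth curve of admissible functions in $\mathcal S$.

The integrand of $F$ equals $q+\frac{k^2}{2}-e$, where

$$e=q\rho+\frac{(\rho')^2}{4\rho}+\frac{k^2}{4}\Bigl(\rho+\frac1\rho\Bigr).$$

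From (5) we have $(1/\rho)_t=(v/\rho)'$ and $(\rho')_t=v\rho''-v''\rho$. Using (KdV) and $v'=2q'$, we get

$$
\begin{aligned}
(q\rho)_t&=(vq\rho)'+k^2q'\rho-q'''\rho,\\
\Bigl(\frac{(\rho')^2}{4\rho}\Bigr)_t&=\Bigl(v\,\frac{(\rho')^2}{4\rho}\Bigr)'-q''\rho',\\
\frac{k^2}{4}\Bigl(\rho+\frac1\rho\Bigr)_t&=\frac{k^2}{4}\Bigl(v\rho+\frac v\rho\Bigr)'-k^2q'\rho .
\end{aligned}
$$

Adding these gives $e_t=(ve-q''\rho)'$. On the circle the flux $ve-q''\rho$ is periodic, and on the line it tends to $-k^4/2$ at both ends. So $\int e_t=0$. Since also $\int q_t=0$, $F$ is constant. ∎

**Lemma 3 (size of $F$).** *Let $q\in\mathcal S$, $k\ge2$ and $a=a_k(q)$. Suppose that $\varepsilon:=a/\sqrt k\le\frac1{12}$.*

*(i) The function $R_kq$ is admissible, and $F(q,R_kq)\ge(1-3\varepsilon)a^2\ge\frac34a^2$.*

*(ii) If $u$ is admissible and $F(q,u)\ge0$, then*

$$\|u\|_k\le3a,\qquad \|u\|_{L^\infty}\le\tfrac14,\qquad F(q,u)\le(1+6\varepsilon)a^2\le\tfrac32a^2.$$

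*Proof.* (i) By (2) and (4), $\|R_kq\|_{L^\infty}\le\varepsilon$. Therefore

$$F(q,R_kq)\ge2a^2-\frac{a^2}{1-2\varepsilon}\ge(1-3\varepsilon)a^2.$$

(ii) Let $m=\|u\|_k$. By (2) and (4),

$$0\le F(q,u)\le 2am-\frac{m^2}{1+2m/\sqrt k}.$$

Thus $m\le2a+4\varepsilon m\le 2a+m/3$, that is, $m\le3a$. It follows that $\|u\|_{L^\infty}\le3\varepsilon\le\frac14$ and

$$F(q,u)\le2am-\frac{m^2}{1+6\varepsilon}\le(1+6\varepsilon)a^2. \qquad ∎$$

## 3. Proof of Theorem 1

### The upper bound for $-1\le s<0$

Let $K=2+400\|q(0)\|_{H^{-1}}^2$. Fix $k\ge K$ and write $a(t)=a_k(q(t))$. Then $a(0)\le\|q(0)\|_{H^{-1}}\le\sqrt k/20$.

Suppose that $a(t)\le\sqrt k/12$ at some time $t$. Take $u(t)=R_kq(t)$ and transport it to time $0$ by Lemma 2. Lemma 3 gives

$$\tfrac34a(t)^2\le F(q(t),u(t))=F(q(0),u(0))\le\tfrac32a(0)^2. \tag{6}$$

So in fact $a(t)\le\sqrt2\,a(0)<\sqrt k/12$. The continuous function $a$ therefore never reaches $\sqrt k/12$, and (6) holds at all times:

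$$a_k(q(t))^2\le2\,a_k(q(0))^2\qquad\text{for all } t \text{ and all } k\ge K. \tag{7}$$

For $-1<s<0$ and $A>0$, scaling gives $\int_0^\infty\frac{\lambda^s\,d\lambda}{A+\lambda}=c_sA^s$ with $0<c_s<\infty$. Put $k^2=K^2+\lambda$ in (7) and integrate against $\lambda^sd\lambda$:

$$\int(K^2+\xi^2)^s|\hat q(t)|^2d\xi\le2\int(K^2+\xi^2)^s|\hat q(0)|^2d\xi .$$

For $s=-1$ this inequality is (7) with $k=K$. Since $1+\xi^2\le K^2+\xi^2\le K^2(1+\xi^2)$, we obtain

$$\|q(t)\|_{H^s}\le\sqrt2\,K^{|s|}\|q(0)\|_{H^s}.$$

As $K^{|s|}\le K\le2+400\|q(0)\|_{H^s}^2$, this proves the upper bound.

### The upper bound for $0\le s\le1$

The norm $M=\|q(t)\|$ is constant, because $\int q(-q'''+6qq')=0$. This settles $s=0$.

Let $L=2+(12M)^{2/3}$ and fix $k\ge L$. Then $a_k(q(t))\le M/k\le\sqrt k/12$ for all $t$. Transport $u(0)=R_kq(0)$ by Lemma 2, and put $p=k^2u$ and $\rho=1-2u$. By Lemma 3(i) the constant value of $F$ is nonnegative. So Lemma 3(ii) gives, at all times,

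$$\tfrac12\le\rho\le\tfrac32,\qquad \|p\|\le k\|u\|_k\le3M.$$

Since $1-\rho=2p/k^2$, the conserved quantity $J=M^2-k^2F(q,u)$ can be written as

$$J=\int\Bigl(q^2-2qp+\frac{k^{-2}(p')^2+p^2}{\rho}\Bigr)=\|q-p\|^2+k^{-2}\int\frac{(p')^2+2p^3}{\rho}.$$

We compare $J$ with the right side of (3), namely $E(t)=\|q-p\|^2+k^{-2}\|p'\|^2$. To bound the cubic term, use (4) with parameter $L$, together with $12M\le L^{3/2}$:

$$\Bigl|\int\frac{2p^3}{\rho}\Bigr|\le36M^2\|p\|_{L^\infty}\le3LM\bigl(\|p'\|+3LM\bigr)\le\tfrac13\|p'\|^2+16L^2M^2.$$

As $\frac23\le\rho^{-1}\le2$, it follows that at every time

$$\tfrac13E(t)-16L^2M^2k^{-2}\le J\le\tfrac73E(t)+16L^2M^2k^{-2}.$$

By (3), $b_k(q(t))^2\le E(t)$, with equality at $t=0$. Hence

$$b_k(q(t))^2\le7\,b_k(q(0))^2+96L^2M^2k^{-2}\qquad\text{for } k\ge L.$$

For $0<k<L$ we simply use $b_k(q(t))\le M$. In both cases,

$$b_k(q(t))^2\le7\,b_k(q(0))^2+192M^2\frac{L^2}{k^2+L^2}. \tag{8}$$

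For $0<s<1$, scaling gives $\int_0^\infty\frac{A^2}{k^2+A^2}k^{2s-1}dk=c_s'|A|^{2s}$ with $0<c_s'<\infty$. Integrating (8) against $k^{2s-1}dk$ and cancelling $c_s'$ yields

$$\int|\xi|^{2s}|\hat q(t)|^2d\xi\le7\int|\xi|^{2s}|\hat q(0)|^2d\xi+192L^{2s}M^2.$$

Since $(1+\xi^2)^s\le1+|\xi|^{2s}$ and $M\le\|q(0)\|_{H^s}$, we conclude that

$$\|q(t)\|_{H^s}^2\le200L^{2s}\|q(0)\|_{H^s}^2.$$

Letting $s\uparrow1$ includes $s=1$. As $L^s\le L\le8(1+\|q(0)\|_{H^s}^2)$, this proves the upper bound.

### The lower bound

Let $x=\|q(0)\|_{H^s}$ and $y=\|q(t)\|_{H^s}$. Both upper bounds hold with constant $600$, for times of either sign. Taking $t$ as the initial time gives $x\le600\,y(1+y^2)\le1200\max(y,y^3)$. Therefore

$$1200\,y\ge\min(x,x^{1/3})\ge x(1+x)^{-2/3}.$$

This proves Theorem 1 with $C=1200$. ∎

## 4. Supplement: Besov norms

Let $N$ range over $1,2,4,\dots$. Put $\beta_1(f)=\|\hat f\|_{L^2(|\xi|\le1)}$, and $\beta_N(f)=\|\hat f\|_{L^2(N/2<|\xi|\le N)}$ for $N\ge2$. The space $B=B^{s,2}_r$ has norm $\|f\|_B=\|N^s\beta_N(f)\|_{\ell^r}$. In this section implicit constants may depend on $s$ and $r$.

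**Theorem 4** (cf. [KVZ, Theorem 1.2]). *Let $-1<s<1$ and $1\le r\le\infty$, or let $s=-1$ and $1\le r\le2$. Then Theorem 1 holds with $B^{s,2}_r$ in place of $H^s$ and with $C=C(s,r)$.*

*Proof.* As before, the lower bound follows from the upper bound. Let $x=\|q(0)\|_B$. We use one summation estimate. If $\gamma\ge0$, $-\gamma<s<1$ and $|w_N(\xi)|\lesssim\min\{|\xi|/N,(N/|\xi|)^\gamma\}$, then

$$\bigl\|\,N^s\|w_N\hat f\|\,\bigr\|_{\ell^r}\lesssim\|f\|_B. \tag{9}$$

Indeed, splitting $\hat f$ into dyadic pieces gives

$$N^s\|w_N\hat f\|\lesssim\sum_{N'}\min\bigl\{(N'/N)^{1-s},(N/N')^{\gamma+s}\bigr\}(N')^s\beta_{N'}(f),$$

and Young's convolution inequality applies.

*The case $0<s<1$.* We have $\beta_1(q(t))\le M\lesssim x$. For $N\ge2$, (8) gives

$$\beta_N(q(t))\lesssim b_N(q(t))\lesssim b_N(q(0))+LM/N.$$

By (9) with $\gamma=0$, we get $\|q(t)\|_B\lesssim x+LM\lesssim x(1+x^2)$.

*The case $-1\le s\le0$.* Let $\sigma=\max(-1,s-\frac18)$. The hypotheses on $s$ and $r$ give $B\subset H^\sigma\subset H^{-1}$. Hence $K\lesssim1+x^2$ and

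$$a_k(q(0))\le k^{-1-\sigma}\|q(0)\|_{H^\sigma}\lesssim k^{-1-\sigma}x\qquad\text{for } k\ge1. \tag{10}$$

For $k\ge K$, (7) shows that Lemma 3 applies at all times. Repeat (6) in both time directions, keeping the factors $1-3\varepsilon$ and $1+6\varepsilon$. Together with (7), (10) and $a_k(q(0))\le\sqrt K$, this gives

$$\bigl|a_k(q(t))^2-a_k(q(0))^2\bigr|\lesssim k^{-1/2}a_k(q(0))^3\lesssim K^{1/2}k^{-5/2-2\sigma}x^2. \tag{11}$$

As in [KVZ], we localize in frequency by combining several values of $k$. By partial fractions there are absolute constants $c_1,c_2,c_3$ such that

$$w_N(\xi)^2:=\frac{N^4\xi^2}{(N^2+\xi^2)(4N^2+\xi^2)(9N^2+\xi^2)}=\sum_{j=1}^3\frac{c_jN^2}{j^2N^2+\xi^2}.$$

For $N\ge K$, applying (11) with $k=N,2N,3N$ gives

$$\beta_N(q(t))\lesssim\|w_N\hat q(t)\|\lesssim\|w_N\hat q(0)\|+K^{1/4}N^{-1/4-\sigma}x.$$

Now use (9) with $\gamma=2$, and $s-\sigma\le\frac18$. The terms with $N\ge K$ contribute $O(K^{1/4}x)$ to $\|q(t)\|_B$.

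For $N<K$, (7) and (10) give $\beta_N(q(t))\lesssim Ka_K(q(t))\lesssim K^{-\sigma}x$. If $s<0$, then $\sum_{N<K}N^s\lesssim1$. If $s=0$, this sum is $O(\log K)$ and $\sigma=-\frac18$. In either case the terms with $N<K$ contribute $O(Kx)$.

Thus $\|q(t)\|_B\lesssim Kx\lesssim x(1+x^2)$. ∎
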